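\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{notation-convention}[subsection]{Notations and Conventions}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{anitem}[subsubsection]{}
\newtheorem{blank}[subsection]{}

\newcommand{\bb}{\mathbb}
\newcommand{\s}{\mathscr}
\newcommand{\Ql}{\overline{\bb Q}_{\ell}}
\newcommand{\pH}{{}^{p}\s H}
\newcommand{\pD}{{}^{p}D}
\newcommand{\pR}{{}^{p}R}
\newcommand{\ptau}{{}^{p}\tau}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{A short proof of the decomposition theorem\\
for Artin stacks over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
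We reprove Sun's decomposition theorem for Artin stacks with affine
stabilizers over finite fields. One induction, using only open substacks
and vector bundles, reduces the necessary estimate of weights to the case
of affine schemes.
\end{abstract}

\section{Introduction}

The \textit{decomposition theorem} of Beilinson, Bernstein, Deligne and
Gabber \cite{BBD} says that the direct image of a pure complex under a
proper map of varieties over a finite field is, geometrically, a sum of
shifted simple perverse sheaves. Bernstein and Lunts proved an equivariant
analogue (\cite{BL}, 5.3), and the perverse $t$-structure of Laszlo and
Olsson \cite{LO3} gives the statement a meaning on any Artin stack.

In that generality it is false. Drinfeld observed that, for an elliptic
curve $E,$ the direct image of $\Ql$ under $\Spec\bb F_q\to BE$ does not
split geometrically, although its pullback to a presentation does (see
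(\cite{Sun1}, \S1)). Sun showed that it is enough to exclude non-affine
stabilizers. Our purpose is to give a simpler proof of his result (see
(\ref{notat}) for the notation).

\begin{theorem}\label{main}\emph{(\cite{Sun1}, 1.2)}
Suppose that $\s X_0$ and $\s Y_0$ are algebraic stacks of finite type
over $\bb F_q$ with affine stabilizers, and that $f:\s X_0\to\s Y_0$ is
proper with finite diagonal. Let $K_0$ be either an $\iota$-pure
$\Ql$-complex or a semi-simple perverse sheaf on $\s X_0.$ Then the
perverse sheaves $\pR^if_*K$ on $\s Y$ are semi-simple, and
$$
Rf_*K\simeq\bigoplus_{i\in\bb Z}(\pR^if_*K)[-i].
$$
\end{theorem}

The proof in \cite{Sun1} imports two substantial results on the cohomology
of stacks. One is the upper bound for the weights of $H^*_c$
(\cite{Sun2}, 1.4). It is obtained by cutting the stack into gerbes,
applying base change for non-representable $f_!,$ and computing the
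cohomology of classifying stacks with a theorem of Borel. The other is
Olsson's isomorphism $f_!\simeq f_*$ (\cite{Ols}, 5.17). Tubach's
Hodge-theoretic version (\cite{Tub}, 3.21) also passes through a bound for
$f_!,$ which is reduced to a computation for tori. Some parts of the
theorem can be reached by other means: semi-simplicity holds for arbitrary
stabilizers (\cite{Zh}, 5.1), and for a pure perverse sheaf and projective
$f$ the splitting follows from the hard Lefschetz theorem (see the proof
of (\cite{Na}, 4.1)). Neither gives the splitting of a general pure
complex.

We estimate the weights of $\Hom(A,B)$ directly. If $A$ lies in ordinary
degrees $\le a$ and $B$ in perverse degrees $\ge b$ on a stack $\s X,$
consider the integer
$$
\dim\s X+a-b.
$$
When it is negative, $\Hom(A,B)=0.$ It drops on a nowhere dense closed
substack, so in an induction on this integer we are free to shrink $\s X.$
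Passing to the total space of a vector bundle changes neither the integer
nor the Hom group. These two moves lead from any stack with affine
stabilizers to an affine scheme, where the estimate is Deligne's. By
adjunction, the same estimate gives the lower bound for the weights of
$f_*K_0,$ and a finite cover gives the upper bound.

Thus neither of the two imported results is needed. We use no $f_!$ or
$H^*_c$ on stacks, no gerbes, and no cohomology of algebraic groups or of
their classifying stacks. Apart from the theory of weights on schemes and
the basic formalism of sheaves on stacks, the theorems we quote are
Chevalley's theorem on algebraic groups and the existence of finite covers
by schemes (\cite{EHKV}, 2.7).

The induction (\ref{hom}) appears to be new, but its ingredients have a
history. Replacing a quotient stack by an open part of a vector bundle is
the method of \cite{BL} and \cite{Tot}. There the complement must have
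large codimension, whereas any dense open part will do here. The geometric
statement (\ref{bundle}) follows from Kresch's stratification by quotient
stacks (\cite{Kr}, 3.5.9). We prove it directly, using the functions on an
affine presentation; Nath uses a closely related construction when the
diagonal is quasi-affine (\cite{Na}, 3.1). The passage from the estimate
to the splitting (\ref{split}) is the argument of (\cite{BBD}, 5.3.8,
5.4.5), as it is in \cite{Sun1}.

\medskip

\textbf{Organization.} The estimate for Hom groups is proved in
\S\ref{sec-hom}. In \S\ref{sec-dec} we deduce from it the purity of proper
direct images, the splitting of pure complexes, and (\ref{main}).

\begin{notation-convention}\label{notat}

\begin{anitem}
We follow the notation of \cite{Sun1}. Thus $\bb F$ is an algebraic
closure of $\bb F_q,$ $F$ is the geometric Frobenius, $\ell\nmid q$ is a
prime, and $\iota:\Ql\to\bb C$ is an embedding. An object over $\bb F_q$
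carries the subscript $_0,$ which is dropped after base change to $\bb F.$
Weights and purity always refer to $\iota;$ an eigenvalue $\alpha$ of $F$
has weight $2\log_q|\iota\alpha|.$
\end{anitem}

\begin{anitem}
Stacks are algebraic, quasi-separated and of finite type. A stack has
\textit{affine stabilizers} if $\Aut_x$ is affine for each of its
$\bb F$-points $x.$ A \textit{presentation} is a smooth surjection
$P:T_0\to\s X_0$ from an affine scheme, of constant relative dimension
$d;$ then $\dim\s X_0=\dim T_0-d.$
\end{anitem}

\begin{anitem}\label{formal}
We use the constructible $\Ql$-derived categories of \cite{LO2}, and write
$f_*$ for $Rf_*,$ and so on. This functor is defined on $D^+_c,$ so $K_0$
in (\ref{main}) is understood to lie in $D^+_c;$ we do not assume that it
is bounded. Superscripts, as in $D^{\le a}$ and $\pD^{\ge b},$ refer to
the ordinary and the perverse $t$-structure. The following standard facts
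are checked on a presentation (\cite{LO3}, \S4):
$$
D^{\le a}(\s X)\subset\pD^{\le a+\dim\s X}(\s X);
$$
$i^!$ respects $\pD^{\ge b}$ for a closed immersion $i;$ and $p^*$ takes
$\pD^{\ge b}$ to $\pD^{\ge b+r}$ for $p$ smooth of relative dimension $r.$
Perverse sheaves have finite length and satisfy smooth descent
(\cite{LO3}, 8.2, 7.1).
\end{anitem}

\begin{anitem}\label{schemes}
A complex $K_0$ is in $D_{\le w}$ if each $\s H^iK_0$ has punctual weights
$\le w+i,$ and in $D_{\ge w}$ if its Verdier dual is in $D_{\le-w}.$ It is
\textit{pure of weight $w$} if both conditions hold. All sheaves on
$\bb F_q$-schemes are $\iota$-mixed by Lafforgue's theorem ((\cite{Laf},
VII.8); see also (\cite{Del3}, \S1)), so we omit mixedness from the
hypotheses. We use the following facts about bounded complexes on
\textit{separated schemes}; for their $\iota$-versions see also
(\cite{KW}, II.12, III.9, III.10).

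(a) The functors $g^*$ and $g_!$ respect $D_{\le w},$ the functors $g^!$
and $g_*$ respect $D_{\ge w},$ and $R\s Hom$ takes
$D_{\le v}\times D_{\ge w}$ to $D_{\ge w-v}$ ((\cite{Del2}, 3.3) and
(\cite{BBD}, 5.1.14)).

(b) $K_0\in D_{\le w}$ if and only if $\pH^iK_0\in D_{\le w+i}$ for all
$i.$ Sub-quotients of a perverse sheaf in $D_{\le w}$ are in $D_{\le w}.$
The same holds with $\ge$ (\cite{BBD}, 5.4.1, 5.3.1).

(c) A perverse sheaf has a unique finite increasing filtration whose
graded pieces are non-zero and pure of strictly increasing real weights
(\cite{BBD}, 5.3.5).

(d) If $A_0$ is perverse, every Frobenius-stable perverse subsheaf of $A$
comes from a perverse subsheaf of $A_0$ (\cite{BBD}, 5.1.2).
\end{anitem}

\begin{anitem}\label{local}
If $p$ is smooth of relative dimension $r,$ then $p^!=p^*(r)[2r].$ Hence
$p^*$ respects both $D_{\le w}$ and $D_{\ge w},$ and on a stack both
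conditions can be tested on a presentation. It follows that (b) holds on
stacks, and that $i^!$ respects $D_{\ge w}$ for a closed immersion $i$ of
stacks. The ``only if'' in (b) needs no boundedness: for $\le$ use
$\pH^iK_0=\pH^i\tau_{[-m,m]}K_0$ with $m\gg0,$ and for $\ge$ dualize.
\end{anitem}
\end{notation-convention}

\section{The key estimate: weights of Hom groups on stacks}\label{sec-hom}

The hypothesis on stabilizers concerns $\bb F$-points, and we need it at a
generic point.

\begin{lemma}\label{generic}
If $\s X_0$ has affine stabilizers, then $\Aut_x$ is affine for every
field $k$ over $\bb F_q$ and every $x\in\s X_0(k).$
\end{lemma}

\begin{proof}
We may take $k$ algebraically closed and containing $\bb F.$ If $\Aut_x$
is not affine, then by Chevalley's theorem its reduced identity component
has a surjective homomorphism to a non-zero abelian variety. The point
$x,$ this closed subgroup, the abelian variety and the surjection all
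spread out over a finitely generated $\bb F$-subalgebra of $k.$ At a
maximal ideal of this algebra we find an affine $\bb F$-group with a
non-zero abelian variety as a quotient, which is absurd.
\end{proof}

\begin{lemma}\label{bundle}
Let $\s X_0$ be an integral stack with affine stabilizers. Then there is a
vector bundle over a dense open substack of $\s X_0$ whose total space
contains an affine scheme as a dense open substack.
\end{lemma}

\begin{proof}
Let $P:T_0\to\s X_0$ be a presentation, and let $x:\Spec k\to\s X_0$ be
the flat map given by a generic point of $T_0.$ The group $G=\Aut_x$ is
affine by (\ref{generic}). It acts on the non-empty smooth $k$-space
$T_x=T_0\times_{\s X_0}\Spec k,$ and so on
$$
M=\Gamma(T_x,\s O)=x^*P_*\s O_{T_0}.
$$

We claim that $M$ is a faithful representation. Let $\Spec R$ be the
reduced closure of the image of the $G$-invariant map
$T_x\to T_0\otimes k,$ and let $t$ be one of its generic points. The fiber
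of $T_x$ over $t$ is non-empty, and it is the space of isomorphisms
between $P(t)$ and $x$ over $k(t).$ So it is a torsor under $G_{k(t)},$
and therefore affine. By flat base change its coordinate ring is
$M\otimes_Rk(t).$ A subgroup scheme of $G$ acting trivially on $M$ thus
acts trivially on a torsor, and is trivial.

The quasi-coherent sheaf $P_*\s O_{T_0}$ is the filtered union of its
coherent subsheaves $\s E$ (\cite{LMB}, 15.4), so $M$ is the filtered
union of the $x^*\s E.$ Since $G$ is noetherian, some $x^*\s E$ is already
faithful. After shrinking $\s X_0,$ this $\s E$ is locally free, of rank
$m$ say. The kernel of the action of the inertia on $\s E$ is of finite
type over $\s X_0$ and trivial at $x;$ after shrinking again, it is
trivial.

Take the vector bundle $\s E^{\oplus m}.$ Inside its total space, the open
substack of bases of $\s E$ has trivial inertia. So it is an algebraic
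space, and contains a non-empty open affine scheme (\cite{Kn}, II.6). This
scheme is dense because the total space is irreducible.
\end{proof}

\begin{proposition}\label{hom}\emph{(cf. (\cite{BBD}, 5.1.15))}
Let $\s X_0$ be a stack with affine stabilizers, and let
$A_0\in D^b_{\le v}(\s X_0)$ and $B_0\in D^+_{\ge w}(\s X_0).$ Then
$\Hom(A,B)$ is finite-dimensional, and $F$ acts on it with weights
$\ge w-v.$
\end{proposition}

\begin{proof}
Call an $F$-module \textit{good} if it satisfies the conclusion.
Sub-quotients and extensions of good modules are good. By (\ref{local}) we
may replace $B_0$ by $\ptau_{\le m}B_0$ for $m\gg0,$ and so assume that it
is bounded. We prove the proposition by induction on $n,$ simultaneously
for all triples $(\s X_0,A_0,B_0)$ for which there are integers $a,b$ with
\begin{equation}\tag{$*_n$}
A_0\in D^{\le a},\qquad B_0\in\pD^{\ge b},\qquad\dim\s X_0+a-b\le n.
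\end{equation}
If $n<0,$ then $A\in\pD^{<b}$ by (\ref{formal}), so $\Hom(A,B)=0.$ Let
$n\ge0.$ Two moves are available for any triple satisfying $(*_n).$

(i) \textit{We may replace $\s X_0$ by a dense open substack.} Let $j$ be
its inclusion and $i$ that of the reduced complement. The triangle
$i_*i^!B\to B\to j_*j^*B\to$ gives an exact sequence of $F$-modules
$$
\Hom(i^*A,i^!B)\longrightarrow\Hom(A,B)\longrightarrow\Hom(j^*A,j^*B).
$$
The functor $i^*$ respects $D^{\le a}$ and $D_{\le v},$ the functor $i^!$
respects $\pD^{\ge b}$ and $D_{\ge w},$ and the complement has smaller
dimension than $\s X_0.$ So the first term is good by induction, and it
suffices to show that the third is good.

(ii) \textit{We may replace $\s X_0$ by the total space of a vector
bundle} $p:\s V_0\to\s X_0.$ By homotopy invariance, $B\to p_*p^*B$ is an
isomorphism on a presentation, hence is an isomorphism. Thus
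$$
\Hom(A,B)=\Hom(p^*A,p^*B).
$$
The stabilizers of $\s V_0$ are closed subgroups of those of $\s X_0,$ and
$p^*$ respects $D^{\le a},$ $D_{\le v}$ and $D_{\ge w}.$ Both the
dimension and $b$ increase by the rank of the bundle, so $(*_n)$ still
holds.

By (i) we may remove the intersections of the irreducible components of
$\s X_0.$ Treating each component separately, with its reduced structure,
we may assume that $\s X_0$ is integral. Now (\ref{bundle}) says that the
moves (i), (ii), (i) lead to an affine scheme. On it,
$\Hom(A,B)=H^0(\s X,R\s Hom(A,B))$ is good by (\ref{schemes}a).
\end{proof}

\section{Proof of the decomposition theorem}\label{sec-dec}

\begin{proposition}\label{pure}\emph{(cf. (\cite{Del2}, 6.2.6))}
Let $f:\s X_0\to\s Y_0$ be a proper morphism of stacks with finite
diagonal. If $K_0\in D^+_c(\s X_0)$ is pure of weight $w,$ then so is
$f_*K_0.$
\end{proposition}

\begin{proof}
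By smooth base change and (\ref{local}), we may assume that $\s Y_0$ is an
affine scheme. As the diagonal of $f$ is finite, so is that of $\s X_0;$
in particular $\s X_0$ has affine stabilizers.

\textit{Lower bound.} Let $y$ be a closed point of $\s Y_0,$ and $A_0$ the
skyscraper sheaf $\Ql$ at $y.$ By adjunction,
$$
\bigoplus_{\overline y}H^i(\overline y^{\,!}f_*K)=\Hom(A,f_*K[i])
=\Hom(f^*A,K[i]),
$$
where $\overline y$ runs through the $\bb F$-points over $y,$ and
$F^{\deg y}$ acts on each summand as the local Frobenius. The right side
has weights $\ge w+i$ by (\ref{hom}). The summands are dual to the stalks
of $\s H^{-i}(Df_*K),$ so $Df_*K_0\in D_{\le-w}.$

\textit{Upper bound.} By the spectral sequence
$R^if_*\s H^jK_0\Rightarrow R^{i+j}f_*K_0,$ it suffices to show that
$R^if_*\s F_0$ has punctual weights $\le v+i$ for every sheaf $\s F_0$ of
punctual weights $\le v.$ We use induction on $i,$ the case $i<0$ being
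trivial. A stack of finite type with finite diagonal admits a finite
surjection from a scheme (\cite{EHKV}, 2.7); let $g:Z_0\to\s X_0$ be one.
In the exact sequence
$$
0\longrightarrow\s F_0\longrightarrow g_*g^*\s F_0\longrightarrow\s G_0
\longrightarrow0,
$$
the middle term has punctual weights $\le v,$ as one sees on stalks, hence
so does $\s G_0.$ We obtain an exact sequence
$$
R^{i-1}f_*\s G_0\longrightarrow R^if_*\s F_0\longrightarrow
R^i(fg)_*g^*\s F_0.
$$
The first term has weights $\le v+i-1$ by induction. The third has weights
$\le v+i$ by (\ref{schemes}a), since $fg$ is a proper map of schemes.
\end{proof}

\begin{proposition}\label{split}\emph{(cf. (\cite{BBD}, 5.3.8, 5.4.5))}
Let $\s Y_0$ be a stack with affine stabilizers, and let
$L_0\in D^+_c(\s Y_0)$ be pure. Then each $\pH^iL$ is semi-simple, and
$L\simeq\bigoplus_i(\pH^iL)[-i].$
\end{proposition}

\begin{proof}
An exact triangle $M'_0\to M_0\to M''_0\to$ splits over $\bb F$ whenever
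$M'_0$ and $M''_0$ are bounded and pure of the same weight. Indeed, its
connecting map gives an $F$-invariant element of $\Hom(M'',M'[1]),$ and
this group has weights $\ge1$ by (\ref{hom}). We apply this twice; in both
cases the purity of the outer terms comes from (\ref{schemes}b) and
(\ref{local}).

First let $M_0=\pH^iL_0,$ and let $M'$ be the socle of $M.$ It is stable
under Frobenius, so on a presentation it is defined over $\bb F_q$
(\ref{schemes}d). The descent condition for a subsheaf is an equality of
two subobjects, which can be checked over $\bb F.$ So $M'$ comes from some
$M'_0\subset M_0,$ and is therefore a direct summand of $M.$ A complement
has zero socle and finite length, hence is zero. Thus $M$ is semi-simple.

Next, the triangle
$\ptau_{<i}L_0\to\ptau_{\le i}L_0\to(\pH^iL_0)[-i]\to$ splits over
$\bb F.$ This gives maps
$$
s_i:(\pH^iL)[-i]\longrightarrow\ptau_{\le i}L\longrightarrow L
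$$
with $\pH^i(s_i)$ invertible. Their sum is invertible on every perverse
cohomology sheaf, so it is an isomorphism.

When $L$ is unbounded, the direct sum is still finite in each degree, and
the sum of the $s_i$ is formed as follows. Let $L_0$ be defined over a
finite extension $E_\lambda$ of $\bb Q_\ell.$ The connecting maps already
vanish over $E_\lambda,$ so we can choose all the $s_i$ over $E_\lambda.$
After multiplying each by a power of $\ell,$ they come from maps of
normalized $\s O_\lambda$-complexes (\cite{LO2}, \S3), with a fixed
target. We sum these in the derived category of projective systems.
\end{proof}

\begin{blank}
\textit{Proof of theorem (\ref{main}).} If $K_0$ is pure, then $f_*K_0$ is
pure by (\ref{pure}), and (\ref{split}) applies to it.

The conclusion is stable under finite direct sums, so it remains to see
that a simple perverse sheaf $K_0$ on $\s X_0$ is pure. Let
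$P:T_0\to\s X_0$ be a presentation of relative dimension $d,$ and consider
the filtration (\ref{schemes}c) of $P^*K_0[d].$ By its uniqueness, its two
pullbacks agree on every affine scheme \'etale over
$T_0\times_{\s X_0}T_0.$ So it descends to a filtration of $K_0.$ As $K_0$
is simple there is only one graded piece, and $K_0$ is pure by
(\ref{local}). \qed
\end{blank}

\begin{remark}
For the constant sheaf on $B\bb G_m$ and the line bundle
$[\bb A^1/\bb G_m],$ the induction in (\ref{hom}) is the Gysin sequence
$$
H^{i-2}(B\bb G_m)(-1)\longrightarrow H^i(B\bb G_m)\longrightarrow
H^i(\Spec\bb F).
$$
In Drinfeld's example it is (\ref{bundle}) that fails. An elliptic curve
acts trivially on all its linear representations, so no vector bundle on
$BE$ makes the stabilizers smaller.
\end{remark}

\end{document}
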